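\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Halmos}{\hfill$\square$}

\begin{document}
\title{Iterative Collaborative Filtering for Entrywise Estimation\\ of Arbitrary Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of individual entries of an $n\times n$ matrix from noisy observations of a random fraction $p\le n^{-1/2}$ of its entries. Known entrywise guarantees posit a latent variable model or an incoherent low rank structure. We give a polynomial time iterative collaborative filtering algorithm with a guarantee for an arbitrary matrix. The error at each entry is controlled by its ridge residual and by the ridge leverage scores of its row and column. When the ridge parameter is at the noise level, we prove a lower bound for every entry in a neighborhood of every such matrix. The bounds match up to a constant once the effective rank is at least $\ln n$, and up to $\sqrt{\ln n}$ otherwise. The guarantee covers both classical models. In particular, a matrix within $\varepsilon$ of a $\mu$-incoherent matrix of rank $r$ is estimated from noise of level $\sigma$ with max-norm error $O\big(\sigma\sqrt{\mu r(\mu r+\ln n)/(np)}+\mu r\varepsilon\big)$ as soon as $p\ge C\mu r\ln n/n$. This rate is minimax optimal, and it requires no condition number, eigengap or signal-to-noise assumption.
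\end{abstract}

\section{Introduction}

Let $F$ be an unknown $n\times n$ matrix, and let $Z$ be a noisy version of it with independent entries and mean $F$. Each entry of $Z$ is revealed independently with probability $p$. We wish to estimate every entry of $F$ in the sparse regime $p\le n^{-1/2}$, where a typical pair of rows has at most about one revealed column in common.

In a recommendation system, $F(u,v)$ is the expected rating of item $v$ by user $u$. Decisions are made for one user and one item at a time, so a small average error is not enough. Moreover, some users resemble many others while some are idiosyncratic. A useful guarantee should say which ratings can be predicted, and how well.

Entrywise guarantees have been developed in two settings. Collaborative filtering is analyzed under a latent variable model, and matrix completion under low rank and incoherence. Borgs, Chayes, Shah and Yu \cite{BCSY} proved max-norm consistency of an iterative collaborative filtering algorithm for sparse latent variable models of finite rank, and asked how the two settings are related. In this work we identify a quantity, defined for every matrix, that governs the entrywise error. Each of the two models is a way of making it small.

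\subsection{Summary of Contributions}

For a ridge parameter $\lambda$, let $\ell_u$ and $\ell'_v$ be the ridge leverage scores of row $u$ and column $v$, let $d=\sum_u\ell_u$ be the effective rank, and let $N$ be the ridge residual of $F$. These are defined in Section \ref{sec:model}. Our main result, Theorem \ref{thm:upper}, is that with high probability, for all $(u,v)$,
\[
|\hat F(u,v)-F(u,v)|\le |N(u,v)|+C\lambda\sqrt{\ell_u\ell'_v}+C\sigma\sqrt{\frac{(\ell_u+\ell'_v)(d+\ln n)}{p}} .
\]
Here $\sigma$ is the noise level. The parameter $\lambda$ must be at least $\sigma\sqrt{n/p}$, and large enough that all scores are at most a small multiple of $p/\ln n$. Every matrix has such a $\lambda$. The algorithm is not told the rank, the coherence or the spectrum.

Theorem \ref{thm:lower} shows that at $\lambda=\sigma\sqrt{n/p}$ the bound is locally optimal. For every such $F$ and every entry, any estimator incurs this error, up to a factor $C\sqrt{1+\ln n/(d+1)}$, on some rank one perturbation of $F$ with comparable scores. The lower bound is information theoretic.

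We then specialize. Theorem \ref{thm:lowrank} gives the minimax max-norm rate for approximately low rank incoherent matrices, down to the sampling rate $\mu r\ln n/n$. Corollary \ref{cor:coherent} gives entrywise bounds for bounded low rank matrices with no incoherence. Corollary \ref{cor:lvm} treats latent variable models. In the model of \cite{BCSY} it improves the max-norm rate from about $(np)^{-1/4}$ to $\sqrt{\ln n/(np)}$, and the effect of a model error $\varepsilon$ from $\sqrt\varepsilon$ to $\varepsilon$. It needs neither Lipschitz continuity nor a bound on the condition number, and it also covers polynomially decaying spectra.

The main difficulty arises when the noise is small compared with the entries. The error must then be halved about $\ln n$ times. Controlling all rows in a single round already costs a factor $\ln n$ in samples, so plain sample splitting loses a logarithm. We let each row use a small fresh sample that is usually accurate, and check the result against a private holdout sample that is reused in all rounds. The holdout releases only $O(\ln n)$ bits in total, so it remains valid.

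\subsection{Related Work}

Nearest neighbor collaborative filtering was analyzed for Lipschitz latent functions and $p\gg n^{-1/2}$ in \cite{LSSY}. The closest work to ours is \cite{BCSY}. For rank $r$ and $p=n^{-1+\kappa}$ it obtains max-norm error $rC_f^{1/\kappa}(np)^{-1/4+o(1)}$, where $C_f$ is the condition number. It reaches $p=\ln^{1+\kappa}n/n$ when the eigenvalues are known. Singular value thresholding \cite{Chatterjee,Xu} applies to general bounded matrices, but its guarantees concern the mean squared error.

Exact completion of incoherent low rank matrices began with \cite{CR}, and $p\gtrsim\mu r\ln n/n$ is necessary for it \cite{CT}. After \cite{DC}, this rate was recently shown to suffice for noiseless recovery by nuclear norm minimization \cite{Yan,Hariri}. Nonconvex methods that are optimal up to logarithmic factors appear in \cite{CLY}. With noise, the Frobenius norm bounds of \cite{CP} and \cite{Kelner} lose polynomial factors in the dimension and the rank, respectively.

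Entrywise bounds for spectral methods are given in \cite{AFWZ} under a bound on the condition number. Tran and Vu \cite{TV} remove the condition number and eigengap assumptions for incoherent low rank matrices. Their estimator is a single truncated SVD, whose error depends on the size of the entries as well as on the noise. Entrywise error proportional to $\sigma$ is proved in \cite{CCFMY} when $np\gtrsim C_f^4\mu^2r^2\ln^3n$ and the smallest singular value is well above the noise. We know of no earlier entry-specific guarantee for arbitrary matrices with a matching lower bound.

We borrow several ideas. Ridge leverage scores come from kernel regression \cite{AM}, and lowering the ridge parameter geometrically comes from matrix sketching \cite{KLMMS}. Stagewise estimation of the residual appears in \cite{HW,JN,Kelner}, and trimming in \cite{KMO}. Our final estimate has the doubly weighted form of synthetic difference in differences \cite{SDID}; see also \cite{ADSS}. Reusing a holdout through accept and reject bits is an idea from adaptive data analysis \cite{Dwork,BH,Rogers}. Our spectral lemma adapts the nonbacktracking method of \cite{BBK,FM}.

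\section{Setup}\label{sec:model}

\subsection{Model and Assumptions}

Let $F\in\R^{n\times n}$ be deterministic and $Z=F+W$. The entries of $W$ are independent and satisfy $\E e^{sW(u,v)}\le e^{s^2\sigma^2/2}$ for all $s$. This covers Gaussian noise and binary observations. Each pair $(u,v)$ belongs to $\cE$ with probability $p$, independently of the other pairs and of $Z$. We observe $\cE$ and the values of $Z$ on $\cE$. Throughout, $n$ exceeds an absolute constant and
\[
\frac{\ln n}{n}\le p\le n^{-1/2},\qquad \|F\|\le n^{11}\sigma .
\]
The second condition only limits the number of rounds. As $\sigma$ is an upper bound on the noise level, noiseless observations of a matrix with entries in $[-1,1]$ are covered by $\sigma=n^{-10}$.

We write $\|\cdot\|$ for the Euclidean and operator norms. The rows and columns of a matrix $G$ are $G_u=G^Te_u$ and $G^v=Ge_v$. The letters $c,C$ and the symbol $\lesssim$ refer to absolute constants.

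\paragraph{Ridge Leverage.} For $\lambda>0$, define
\[
K=FF^T(FF^T+\lambda^2I)^{-1},\qquad K'=F^TF(F^TF+\lambda^2I)^{-1},\qquad N=(I-K)F=F(I-K').
\]
The \emph{scores} are $\ell_u=K(u,u)$ and $\ell'_v=K'(v,v)$, the \emph{effective rank} is $d=\tr K=\tr K'$, and $N$ is the \emph{ridge residual}. The singular value decomposition gives $K^2\preceq K\preceq I$ and $NN^T=\lambda^2K(I-K)$, and similarly for $K'$. Hence
\begin{equation}\label{eq:basic}
\|Ke_u\|\le\sqrt{\ell_u},\quad \|N_u\|\le\lambda\sqrt{\ell_u},\quad \|K'e_v\|\le\sqrt{\ell'_v},\quad \|N^v\|\le\lambda\sqrt{\ell'_v},\quad \|N\|\le\lambda/2 .
\end{equation}
We also have
\begin{equation}\label{eq:crude}
\frac{\|F_u\|^2}{\|F\|^2+\lambda^2}\le\ell_u\le\frac{\|F_u\|^2}{\lambda^2}.
\end{equation}

\paragraph{Admissible Scale.} Let $c_0$ be a small absolute constant, fixed in Section \ref{sec:iter}. We call $\lambda$ \emph{admissible} for $F$ if
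\[
\sigma\sqrt{n/p}\le\lambda\le n^{12}\sigma\qquad\text{and}\qquad \max_w\max(\ell_w,\ell'_w)\le\frac{c_0\,p}{\ln n}.
\]
By \eqref{eq:crude}, every $F$ has an admissible scale. If the entries of $F$ lie in $[-1,1]$ and $n^{-10}\le\sigma\le1$, then $\lambda=\sqrt{n\ln n/(c_0p)}$ is admissible.

\subsection{Discussion on Ridge Leverage}

Minimizing a quadratic shows that
\begin{equation}\label{eq:var}
\ell_u=\min_{\alpha\in\R^n}\Big\{\|\alpha\|^2+\lambda^{-2}\|F_u-F^T\alpha\|^2\Big\},
\end{equation}
with minimizer $\alpha=Ke_u$. Thus $\ell_u$ is small when row $u$ is close to a combination of rows with small weights. This is the premise of collaborative filtering. A Lipschitz latent variable model supplies such weights by averaging over similar users. An incoherent low rank model supplies them through the projection onto the column space.

\subsection{Goal}

Given $p$, $\sigma$ and an admissible $\lambda$, we seek an estimate $\hat F$ and a bound on $|\hat F(u,v)-F(u,v)|$ for each $(u,v)$. The bounds should hold simultaneously with high probability, so that they also control $\|\hat F-F\|_{\max}$.

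\section{Algorithm}\label{sec:alg}

\noindent{\em Weighted Collaborative Filtering.} The algorithm has three steps.

\smallskip\noindent(1) Run the iteration of Section \ref{sec:rounds}. It returns an estimate $S$ that is accurate in operator norm, an estimate $R$ with accurate rows, an estimate $Q$ with accurate columns, and two numbers $\Delta,\eta$.

\smallskip\noindent(2) For each row $u$ and each column $v$, compute weights
\begin{equation}\label{eq:weights}
\begin{aligned}
\alpha_u&\in\arg\min_\alpha\ (\|S^T\alpha-R_u\|-\eta)_++\Delta\|\alpha\|,\\
\beta_v&\in\arg\min_\beta\ (\|S\beta-Q^v\|-\eta)_++\Delta\|\beta\| .
\end{aligned}
\end{equation}

\noindent(3) Output
\begin{equation}\label{eq:estimate}
\hat F(u,v)=\alpha_u^TQ^v+R_u^T\beta_v-\alpha_u^TS\beta_v .
\end{equation}
The first term is a user-based prediction and the second is an item-based prediction. The third removes what they count twice.

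\medskip\noindent{\em Mean Estimation.} We use the following result of Hopkins \cite{Hopkins}, which makes the estimator of \cite{LM} efficient. Given $k$ independent copies of a random vector with covariance $\Sigma$, and a level $\pi>2^{-k/C}$, a polynomial time algorithm estimates the mean within $C(\sqrt{\tr\Sigma/k}+\sqrt{\|\Sigma\|\ln(1/\pi)/k})$ with probability at least $1-\pi$. Consequently there is an absolute integer $D$ such that, for every integer $m\ge1$, the estimate from $Dm$ copies has error at most
\begin{equation}\label{eq:rad}
\rad_m=\big(\tr\Sigma/m+\|\Sigma\|\big)^{1/2}\qquad\text{with probability at least }1-e^{-100m}.
\end{equation}

\noindent{\em Sample Splitting.} Let $L=\lceil\ln n\rceil$, $\Gamma=102D+22$ and $q=p/(\Gamma L)$. We form $\Gamma L$ independent \emph{masks}, each of which contains each pair independently with probability $q$. To do so, keep each pair of $\cE$ with probability $(1-(1-q)^{\Gamma L})/p\le1$. Assign each kept pair to the masks by independent Bernoulli$(q)$ variables, conditioned on not all being zero. Masks may overlap. This is harmless, because we analyze them conditionally on $Z$.

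We set aside $22L$ masks for spectral steps, $51DL$ for the rows, and $51DL$ for the columns. Row $u$ reads only row $u$ of the row masks, which it groups into \emph{units} of $D$ masks. Its first $L$ units are its \emph{holdout}, and the other $50L$ are its \emph{reserve}. Columns are treated in the same way. Below, $\delta\in(0,1)$ is a small absolute constant.

\subsection{Estimating in Operator Norm}\label{sec:spec}

The spectral step takes a current estimate $X$, a scale $s$, and a random set $\cE'$ of density $q'$. Let $\bar G$ be $Z-X$ with its entries clipped to $[-sq',sq']$. Let $Y$ equal $\bar G/q'$ on $\cE'$ and zero elsewhere. Find all rows and columns of $Y$ whose norm exceeds $s/\delta$, and set them to zero. Return $X$ plus the resulting matrix.

\subsection{Estimating a Row}\label{sec:row}

A \emph{query} of row $u$ is a pair $(V,x)$, where $V$ has orthonormal columns and $x\in\R^n$ is the current estimate of the row. We write $\dim V$ for the number of columns of $V$. A mask $\cE'$ yields the vector
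\begin{equation}\label{eq:y}
\frac1q\sum_{v:(u,v)\in\cE'}(Z(u,v)-x_v)V^Te_v,\qquad\text{whose mean given $Z$ is } g=V^T(Z_u-x).
\end{equation}
The routine $\mathrm{Refine}(V,x,\rho,m)$ first computes an estimate $h$ of $g$ from the holdout. It then takes $m$ unused units from the reserve and computes from them a \emph{guess} $\hat g$. Both estimates use \eqref{eq:rad}. If $\|\hat g-h\|\le2\rho$, it accepts the guess and returns $V(V^Tx+\hat g)$. Otherwise it tries again with $m$ new units. If the reserve runs out, this call and all later calls of the row return their input $x$.

\subsection{The Iteration}\label{sec:rounds}

Let $\nu=\delta^4q$ and $\bar\lambda=\lambda+\sigma/\sqrt{q\nu}$. Let $T\ge0$ be the least integer with $2^T\bar\lambda\ge n^{12}\sigma$. With absolute constants $C_0,C_1\ge1$, set
\[
\tau_t=\delta^{-2}2^{T-t}\bar\lambda,\qquad \Delta_t=C_1\delta\tau_t,\qquad m_t=\lceil4^{t-T}L\rceil .
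\]
Start from $X_0=0$. For $t=0,\dots,T$, perform the following steps, omitting (c) and (d) when $t=T$.

\smallskip\noindent(a) Apply the spectral step to $X_t$, with $s=C_0\delta^2\tau_t$ and with $\cE'$ the union of $m_t$ unused spectral masks. Call the result $S_t$.

\smallskip\noindent(b) Minimize $\tr P$ subject to
\[
0\preceq P\preceq I,\qquad \max_vP(v,v)\le\nu,\qquad \|S_t(I-P)\|\le2\Delta_t .
\]
Let $V_t$ be an orthonormal basis for the eigenspaces of $P$ with eigenvalue at least $1/2$. Obtain $U_t$ from $S_t^T$ in the same way. If either program is infeasible, stop and output zero.

\smallskip\noindent(c) Each row $u$ calls $\mathrm{Refine}(V_t,(X_t)_u,\delta\tau_t\sqrt\nu,m_t)$. The results are the rows of a matrix $R_t$. The columns do the same with $U_t$, which gives $Q_t$.

\smallskip\noindent(d) Let $X_{t+1}$ minimize
\[
\max\Big\{\|X-S_t\|,\ \nu^{-1/2}\max_u\|(X-R_t)_u\|,\ \nu^{-1/2}\max_v\|(X-Q_t)^v\|\Big\}.
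\]

\noindent{\em Finishing.} Each row now improves its own estimate with $V_T$ held fixed. Define
\[
\zeta(V)=\sigma\sqrt{(1+\dim V/L)/q}.
\]
Let $J\ge0$ be the least integer with $2^J\zeta(V_T)\ge\bar\lambda\sqrt\nu$, and let $\rho_j=2^{J-j}\zeta(V_T)/\delta$. Starting from $x^0=(X_T)_u$, row $u$ computes
\[
x^{j+1}=\mathrm{Refine}\big(V_T,x^j,\rho_j,\lceil4^{j-J}L\rceil\big),\qquad j=0,\dots,J,
\]
and sets $R_u=x^{J+1}$. The columns compute $Q$ in the same way from $U_T$. Finally, $S=S_T$, $\Delta=\Delta_T$ and $\eta=\delta^{-2}\max(\zeta(V_T),\zeta(U_T))$.

\subsection{Computational Complexity}

Since $\sigma\le\lambda\le n^{12}\sigma$, both $T+1$ and $J+1$ are at most $20L$. Therefore
\begin{equation}\label{eq:budget}
\sum_{t=0}^Tm_t\le22L,\qquad \sum_{j=0}^J\lceil4^{j-J}L\rceil\le22L .
\end{equation}
In particular, there are enough spectral masks. The algorithm solves $O(n)$ convex programs of polynomial size and computes $O(n\ln n)$ mean estimates, so it runs in polynomial time. As is customary, we treat the convex programs as solved exactly.

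\section{Results}\label{sec:results}

\subsection{$F$ is arbitrary}

\begin{theorem}\label{thm:upper}
Let $\lambda$ be admissible for $F$. With probability at least $1-n^{-5}$, the estimate \eqref{eq:estimate} satisfies, for all $(u,v)\in[n]^2$,
\begin{equation}\label{eq:main}
|\hat F(u,v)-F(u,v)|\le |N(u,v)|+C\lambda\sqrt{\ell_u\ell'_v}+C\sigma\sqrt{\frac{(\ell_u+\ell'_v)(d+\ln n)}{p}} .
\end{equation}
\end{theorem}

To state the lower bound, we add roughly the average score to each score. Let $\bar\ell_u=\ell_u+(d+1)/n$ and $\bar\ell'_v=\ell'_v+(d+1)/n$, and define
\[
\omega_{uv}(F)=|N(u,v)|+\lambda\sqrt{\bar\ell_u\bar\ell'_v}.
\]
Since $(\ell_u+\ell'_v)(d+1)/n\le\bar\ell_u\bar\ell'_v$, the right side of \eqref{eq:main} is at most $C\omega_{uv}(F)\sqrt{1+\ln n/(d+1)}$.

\begin{theorem}\label{thm:lower}
Let the noise be Gaussian with variance $\sigma^2$, and let $\lambda=\sigma\sqrt{n/p}$. Let $F$ be any matrix with $\bar\ell_w,\bar\ell'_w\le p$ for all $w$, and fix $(u,v)$. For every estimator $\hat F$, even one that is given $F$, there is a matrix $\tilde F$ such that:
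\begin{enumerate}
\item $\tilde F-F$ has rank at most one and norm at most $\lambda$;
\item $\bar\ell_w(\tilde F)\le C\bar\ell_w(F)$ and $\bar\ell'_w(\tilde F)\le C\bar\ell'_w(F)$ for all $w$, and $\omega_{uv}(\tilde F)\le C\omega_{uv}(F)$;
\item when the data come from $\tilde F$, we have $|\hat F(u,v)-\tilde F(u,v)|\ge c\,\omega_{uv}(F)$ with probability at least $1/4$.
\end{enumerate}
\end{theorem}

The hypothesis on the scores holds whenever $\sigma\sqrt{n/p}$ is admissible for $F$.

\subsection{$F$ has approximately low rank}

Let $\mathcal M(k,\varepsilon)$ be the set of $F$ with $\|F\|\le n^{11}\sigma$ and $\|F-F_0\|_{\max}\le\varepsilon$ for some $F_0$ with the following property: the projections onto its row and column spaces have all diagonal entries at most $k/n$. A $\mu$-incoherent matrix of rank $r$ has this property with $k=\mu r$.

\begin{theorem}\label{thm:lowrank}
Let $2\le k\le c\,np/\ln n$ and $0\le\varepsilon\le n^{10}\sigma$, and put
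\[
\psi=\sigma\sqrt{\frac{k(k+\ln n)}{np}}+k\varepsilon .
\]
For every $F\in\mathcal M(k,\varepsilon)$, the algorithm with $\lambda=\sigma\sqrt{n/p}+n\varepsilon$ satisfies $\|\hat F-F\|_{\max}\le C\psi$ with probability at least $1-n^{-5}$. Conversely, under Gaussian noise of variance $\sigma^2$, every estimator has $\|\hat F-F\|_{\max}\ge c\psi$ with probability at least $1/4$ for some $F\in\mathcal M(k,\varepsilon)$.
\end{theorem}

For bounded matrices, incoherence can be dropped altogether.

\begin{corollary}\label{cor:coherent}
Let $F$ have rank $r\ge1$ and entries in $[-1,1]$, and let $n^{-10}\le\sigma\le1$. Let $\pi_u$ and $\pi'_v$ be the diagonal entries of the projections onto its column and row spaces. With $\lambda=\sqrt{n\ln n/(c_0p)}$ and probability at least $1-n^{-5}$, for all $(u,v)$,
\[
|\hat F(u,v)-F(u,v)|\le C\sqrt{\frac{(n\pi_u+r)(n\pi'_v+r)\ln n}{np}} .
\]
\end{corollary}

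\paragraph{Proof of Corollary \ref{cor:coherent}.} We have $\ell_u\le\pi_u$, $\ell'_v\le\pi'_v$ and $d\le r$. The matrix $N$ has the same row and column spaces as $F$, so $|N(u,v)|\le\frac\lambda2\sqrt{\pi_u\pi'_v}$. Substitute these bounds in \eqref{eq:main}. \Halmos

\subsection{$F$ follows a latent variable model}

Let $F(u,v)=f(\theta_u,\theta_v)$, where the $\theta_u$ are independent with a common law on any space, and $|f|\le1$. Let $\varphi_1,\varphi_2,\dots$ be orthonormal under this law, with $|\varphi_a|\le B$.

\begin{corollary}\label{cor:lvm}
Let $n^{-10}\le\sigma\le1$. Each of the following holds with probability at least $1-2n^{-5}$.

\smallskip\noindent(a) Suppose that $f(x,y)$ is uniformly within $\varepsilon\le1$ of $\sum_{a\le r}\xi_a\varphi_a(x)\varphi_a(y)$, and $p\ge CB^2r\ln n/n$. With $\lambda=\sigma\sqrt{n/p}+n\varepsilon$,
\[
\|\hat F-F\|_{\max}\lesssim\sigma\sqrt{\frac{B^2r(B^2r+\ln n)}{np}}+B^2r\varepsilon .
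\]

\noindent(b) Suppose that $f(x,y)=\sum_a\xi_a\varphi_a(x)\varphi_a(y)$ with $|\xi_a|\le a^{-\gamma}$ for some $\gamma>1$. Let $k$ be an integer with $1\le k\le c\,np/\ln n$. With $\lambda=\sigma\sqrt{n/p}+Cnk^{-\gamma}$,
\[
\|\hat F-F\|_{\max}\lesssim k^{1-\gamma}+\sigma\sqrt{\frac{k(k+\ln n)}{np}} .
\]
In (b), the constants and the smallest allowed $n$ depend on $B$ and $\gamma$.
\end{corollary}

\subsection{Discussion}

The three terms in \eqref{eq:main} have different sources. The first is the part of the entry that the rest of the matrix does not predict. The second accounts for factors too weak to be detected that happen to load on both $u$ and $v$. The third is the noise left after averaging. The second term is why the rate in Theorem \ref{thm:lowrank} grows like $k$, and not $\sqrt k$, when no signal-to-noise condition is imposed.

We note the limits of these results. They concern the sparse regime, and $\lambda$ is a tuning parameter. Theorem \ref{thm:lower} treats only $\lambda=\sigma\sqrt{n/p}$. It shows optimality among bounds expressed through the scores and the residual. Further structure, such as a block model or smoothness, may permit smaller errors, and we do not claim that Corollary \ref{cor:lvm}(b) is optimal. The model error $F-F_0$ is arbitrary, but it may not depend on $\cE$.

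\section{Proof Sketch for Analyzing the Weighted Estimate}\label{sec:sketch}

The proof of Theorem \ref{thm:upper} has a deterministic part and a probabilistic part. The deterministic part shows that \eqref{eq:estimate} is accurate whenever its inputs have the following two properties.

\begin{property}[Good Operator Estimate]\label{prop:op}
We have $\Delta\ge\lambda$ and $\|S-F\|\le\Delta$.
\end{property}

\begin{property}[Good Row and Column Estimates]\label{prop:row}
For all $u$ and $v$, we have $\|R_u-F_u\|\le28\Delta\sqrt{\ell_u}+\eta$ and $\|Q^v-F^v\|\le28\Delta\sqrt{\ell'_v}+\eta$.
\end{property}

The key point is that all good choices of weights leave approximately the same residual, namely $N(u,v)$.

\begin{lemma}\label{lem:key}
Let $\alpha,\beta\in\R^n$. Then
\[
\big|(e_u-\alpha)^TF(e_v-\beta)-N(u,v)\big|\le\big(\sqrt{\ell_u}+\|\alpha\|\big)\Big(\|F(e_v-\beta)\|+\lambda\sqrt{\ell'_v}+\lambda\|\beta\|\Big).
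\]
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:key}.} Write $F=KF+N$. The first summand contributes at most
\[
\|K(e_u-\alpha)\|\,\|F(e_v-\beta)\|\le(\sqrt{\ell_u}+\|\alpha\|)\,\|F(e_v-\beta)\| .
\]
The second contributes $N(u,v)-\alpha^TN^v-N_u^T\beta+\alpha^TN\beta$. Bound its last three terms by \eqref{eq:basic}. \Halmos

\begin{lemma}\label{lem:weights}
Under Properties \ref{prop:op} and \ref{prop:row}, for all $(u,v)$,
\[
|F(u,v)-N(u,v)-\hat F(u,v)|\lesssim\Delta\sqrt{\ell_u\ell'_v}+\eta\big(\sqrt{\ell_u}+\sqrt{\ell'_v}\big).
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:weights}.} For $\alpha=Ke_u$ we have $F^T\alpha=F_u-N_u$. By \eqref{eq:basic} and the two properties,
\[
\|S^T\alpha-R_u\|\le\Delta\sqrt{\ell_u}+\lambda\sqrt{\ell_u}+28\Delta\sqrt{\ell_u}+\eta .
\]
So the first minimum in \eqref{eq:weights} is at most $31\Delta\sqrt{\ell_u}$. This gives $\|\alpha_u\|\le31\sqrt{\ell_u}$ and
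\[
\|F^T(e_u-\alpha_u)\|\le\|F_u-R_u\|+\|R_u-S^T\alpha_u\|+\Delta\|\alpha_u\|\le59\Delta\sqrt{\ell_u}+2\eta .
\]
Likewise $\|\beta_v\|\le31\sqrt{\ell'_v}$ and $\|F(e_v-\beta_v)\|\le59\Delta\sqrt{\ell'_v}+2\eta$. Now expand
\[
F(u,v)-\hat F(u,v)=(e_u-\alpha_u)^TF(e_v-\beta_v)+\alpha_u^T(F-Q)^v+(F-R)_u^T\beta_v-\alpha_u^T(F-S)\beta_v .
\]
Apply Lemma \ref{lem:key} to the first term and the Cauchy--Schwarz inequality to the others. \Halmos

\section{Proofs for Theorems \ref{thm:upper}, \ref{thm:lower}, and \ref{thm:lowrank}}

We use the matrix Chernoff inequality \cite{Tropp} in the following form. Let $Y_i$ be independent positive semidefinite $m\times m$ matrices with $\|Y_i\|\le b$. With probability at least $1-\pi$,
\begin{equation}\label{eq:chernoff}
\Big\|\sum Y_i\Big\|\le2\Big\|\sum\E Y_i\Big\|+Cb\ln(m/\pi).
\end{equation}
If $\sum\E Y_i=aI$, then $\sum Y_i\succeq aI/2$ with probability at least $1-me^{-a/(8b)}$.

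\subsection{Analyzing the Upper Bound: Proof of Theorem \ref{thm:upper}}

The probabilistic part of the argument is the following lemma. We prove it in Section \ref{sec:iter}.

\begin{lemma}\label{lem:iter}
If $\lambda$ is admissible, then all scores are at most $\nu$. Moreover, with probability at least $1-n^{-5}$, Properties \ref{prop:op} and \ref{prop:row} hold, and $\dim V_T,\dim U_T\le2d$.
\end{lemma}

\noindent{\em Concluding Proof of Theorem \ref{thm:upper}.} Since $\delta$ is an absolute constant and $qL=p/\Gamma$, Lemma \ref{lem:iter} gives $\eta\lesssim\sigma\sqrt{(d+\ln n)/p}$. Also $\Delta\lesssim\lambda+\sigma/\sqrt{q\nu}$. As $\ell'_v\le\nu$,
\[
\Delta\sqrt{\ell_u\ell'_v}\lesssim\lambda\sqrt{\ell_u\ell'_v}+\sigma\sqrt{\ell_u/q}\lesssim\lambda\sqrt{\ell_u\ell'_v}+\sigma\sqrt{\ell_u\ln n/p}.
\]
Lemma \ref{lem:weights} now gives \eqref{eq:main}. \Halmos

\subsection{Analyzing the Lower Bound: Proof of Theorem \ref{thm:lower}}

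We first show that the scores and the residual are stable under perturbation.

\begin{lemma}\label{lem:perturb}
Let $\|G\|\le\lambda$. Put $x=\ell_u(F)+\|G_u\|^2/\lambda^2$ and $y=\ell'_v(F)+\|G^v\|^2/\lambda^2$. Then $\ell_u(F+G)\le4x$ and $\ell'_v(F+G)\le4y$. The ridge residual $\tilde N$ of $F+G$ satisfies
\[
|\tilde N(u,v)-N(u,v)-G(u,v)|\lesssim\lambda\sqrt{xy}.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:perturb}.} Take $\alpha=Ke_u$ and $\beta=K'e_v$, both computed from $F$. By \eqref{eq:var},
\[
\ell_u(F+G)\le\|\alpha\|^2+3\lambda^{-2}\big(\|F_u-F^T\alpha\|^2+\|G_u\|^2+\lambda^2\|\alpha\|^2\big)\le4x ,
\]
and the same argument applies to columns. Next, $\|F(e_v-\beta)\|\le\lambda\sqrt y$ and $\|G(e_v-\beta)\|\le2\lambda\sqrt y$. Apply Lemma \ref{lem:key} to $F+G$ and to $F$ with these weights, and subtract. This shows that $\tilde N(u,v)-N(u,v)$ is within $C\lambda\sqrt{xy}$ of $(e_u-\alpha)^TG(e_v-\beta)$. The latter is within $3\lambda\sqrt{xy}$ of $G(u,v)$. \Halmos

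\medskip
The next lemma hides a weak factor that loads on row $u$ and column $v$.

\begin{lemma}\label{lem:hidden}
Let the noise be Gaussian with variance $\sigma^2$, let $\lambda=\sigma\sqrt{n/p}$, and let $x,y\in[1/n,p]$. Define random vectors $a,b$ by $a_u=\sqrt x$, $b_v=\sqrt y$, and $a_i=s_i/\sqrt n$, $b_j=t_j/\sqrt n$ for $i\ne u$, $j\ne v$, where $s_i,t_j$ are independent uniform signs. Let $\mathbb P_\pm$ be the law of the data when the mean matrix is $F\pm\kappa\lambda ab^T$. If $\kappa$ is a small enough absolute constant, then the total variation distance between $\mathbb P_+$ and $\mathbb P_-$ is at most $1/2$.
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:hidden}.} Subtracting $F$ from the data, we may take $F=0$. The pair $(u,v)$ is observed with probability $p=o(1)$, so it suffices to bound the distance by $1/4$ when this pair is hidden.

Consider a single observation $z\sim\mathcal N(hs,\sigma^2)$, where $s$ is a uniform sign and $0\le h\le\sigma$. Its density given $s$, relative to its unconditional density, is $1+s\tanh(hz/\sigma^2)$. The posterior mean of $s$ is $\tanh(hz/\sigma^2)$, and
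\begin{equation}\label{eq:tanh}
\E\tanh^2(hz/\sigma^2)\le2h^2/\sigma^2 .
\end{equation}

Let $\mathcal D$ be the data in row $u$ and column $v$. By symmetry of the signs, $\mathcal D$ has the same law under both hypotheses. Given $\mathcal D$, the signs are independent under either hypothesis, and their squared means do not depend on the hypothesis. The sign $s_i$ enters $\mathcal D$ only through entry $(i,v)$, which is observed with probability $p$ and has $h^2/\sigma^2=\kappa^2y/p$. By \eqref{eq:tanh},
\[
\E\sum_i\E[s_i\mid\mathcal D]^2\le2\kappa^2ny\le2\kappa^2np\le2\kappa^2\sqrt n .
\]
The same holds for the $t_j$. With probability at least $1-4\kappa^2$, both sums are therefore at most $\sqrt n$. Fix such a $\mathcal D$.

The remaining entries have means $\pm hs_it_j$, where now $h^2/\sigma^2=\kappa^2/(np)$. Let $\mathbb P_0$ be their law when each product $s_it_j$ is replaced by its own independent uniform sign. Let $(s',t')$ be an independent copy of $(s,t)$ given $\mathcal D$. Put $A=\sum_is_is'_i$ and $A'=\sum_jt_jt'_j$. By \eqref{eq:tanh}, for some $w\in[0,2\kappa^2/n]$,
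\[
1+\chi^2\big(\mathbb P_\pm(\cdot\mid\mathcal D),\mathbb P_0\big)=\E\prod_{i,j}(1+ws_is'_it_jt'_j)\le\E e^{wAA'}\le\E e^{\kappa^2(A^2+A'^2)/n}.
\]
The variables $A$ and $A'$ are independent and have means in $[0,\sqrt n]$. After centering, they are sub-Gaussian with variance proxy $n$. The right side is thus at most $e^{4\kappa^2}/(1-4\kappa^2)$. For small $\kappa$, both conditional laws are close to $\mathbb P_0$ in total variation, which proves the lemma. \Halmos

\medskip
\noindent{\em Concluding Proof of Theorem \ref{thm:lower}.} One of the two terms of $\omega_{uv}(F)$ is at least half of it. If it is the first, take $G=\pm N(u,v)e_ue_v^T$. The two resulting data laws agree unless $(u,v)$ is observed. If it is the second, take $G=\pm\kappa\lambda ab^T$ from Lemma \ref{lem:hidden}, with $x=\bar\ell_u$ and $y=\bar\ell'_v$.

In either case the two laws are within total variation $1/2$, and the two values of entry $(u,v)$ differ by at least $\kappa\,\omega_{uv}(F)$. So item 3 holds for $\tilde F=F+G$ with some realization of $G$.

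Each such $G$ has rank at most one and norm at most $\lambda$. It also satisfies $\|G_w\|^2\le\lambda^2\bar\ell_w$ and $\|G^w\|^2\le\lambda^2\bar\ell'_w$ for all $w$, by \eqref{eq:basic} in the first case and by construction in the second. Lemma \ref{lem:perturb} then gives $\ell_w(\tilde F)\le8\bar\ell_w$ and $\ell'_w(\tilde F)\le8\bar\ell'_w$. Summing over $w$ gives $d(\tilde F)\le16(d+1)$. Since $|G(u,v)|\le\omega_{uv}(F)$, the same lemma gives $|\tilde N(u,v)|\lesssim\omega_{uv}(F)$. This proves items 1 and 2. \Halmos

\subsection{Analyzing the Two Models: Proofs of Theorem \ref{thm:lowrank} and Corollary \ref{cor:lvm}}

\noindent{\em Upper bound in Theorem \ref{thm:lowrank}.} The scores of $F_0$ are at most $k/n$, and the entries of its ridge residual are at most $\lambda k/n$ in absolute value. The matrix $G=F-F_0$ has norm at most $n\varepsilon\le\lambda$. Its rows and columns have norm at most $\lambda/\sqrt n$. By Lemma \ref{lem:perturb}, the scores of $F$ are at most $8k/n$, so $d\le8k$, and $\|N\|_{\max}\lesssim\varepsilon+\lambda k/n$. Hence $\lambda$ is admissible, and Theorem \ref{thm:upper} gives the bound.

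\medskip
\noindent{\em Lower bound in Theorem \ref{thm:lowrank}.} We treat three terms in turn. Their sum is of order $\psi$.

For $\sigma k/\sqrt{np}$, apply Lemma \ref{lem:hidden} with $F=0$ and $x=y=k/n$. Since $\|a\|,\|b\|\ge1$, all the matrices involved lie in $\mathcal M(k,0)$. Their $(u,v)$ entries are $\pm\kappa\sigma k/\sqrt{np}$.

For $k\varepsilon$, use the same vectors $a,b$. Let $G_+=n\varepsilon ab^T$ with all signs $s_i,t_j$ equal to $1$, and let $G_-=-n\varepsilon ab^T$ with all signs equal to $-1$. These matrices agree on row $u$ and column $v$, except at $(u,v)$, where they equal $\pm k\varepsilon$. All their other entries have absolute value $\varepsilon$. Setting those entries to zero gives two members of $\mathcal M(k,\varepsilon)$ that differ only at $(u,v)$, and this pair is rarely observed.

For $\sigma\sqrt{k\ln n/(np)}$, let $b$ be the indicator of $m=\lceil n/k\rceil$ columns, and let $h=\sigma\sqrt{\ln n/(5pm)}$. The matrices $h(10\cdot\mathbf 1+e_w)b^T$, for $w\in[n]$, lie in $\mathcal M(k,0)$ because $k\ge2$. They are $h$ apart in max-norm. The data law of each has Kullback--Leibler divergence $pmh^2/(2\sigma^2)=(\ln n)/10$ from that of $10h\mathbf 1b^T$. By Fano's inequality, the error is at least $h/2$ with probability at least $1/2$ for one of them. \Halmos

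\paragraph{Proof of Corollary \ref{cor:lvm}.} Let $\Phi$ be the $n\times r$ matrix with entries $\varphi_a(\theta_u)$. The matrix Chernoff inequality gives $\Phi^T\Phi\succeq nI/2$ with probability at least $1-n^{-10}$, provided $n\ge CB^2r\ln n$. The projection onto the range of $\Phi$ then has diagonal entries at most $2B^2r/n$. So $F\in\mathcal M(2B^2r,\varepsilon)$, and (a) follows from Theorem \ref{thm:lowrank}.

For (b), let $F_0$ consist of the first $k$ terms of the expansion, and let $G=F-F_0$. As above, the scores of $F_0$ are at most $2B^2k/n$, and its ridge residual has entries $O(\lambda k/n)$. Put $k_j=2^jk$, and let $\Phi_j$ have entries $\varphi_a(\theta_u)$ for $k_j<a\le2k_j$. By \eqref{eq:chernoff} and a union bound, $\|\Phi_j\|^2\lesssim n+k_j\ln(nk_j)$ for all $j\ge0$, with probability at least $1-n^{-10}$. Summing over $j$ and using $k\ln n\le n$,
\[
\|G\|\le\sum_jk_j^{-\gamma}\|\Phi_j\|^2\lesssim nk^{-\gamma},\qquad
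\|G_u\|\le\sum_jBk_j^{1/2-\gamma}\|\Phi_j\|\lesssim\sqrt{nk}\,k^{-\gamma}.
\]
Also, $G$ is symmetric and $\|G\|_{\max}\lesssim k^{1-\gamma}$. By Lemma \ref{lem:perturb}, the scores of $F$ are $O(k/n)$ and $\|N\|_{\max}\lesssim k^{1-\gamma}+\lambda k/n$. Now apply Theorem \ref{thm:upper}. \Halmos

\section{Proving that the operator, row and column estimates are close}\label{sec:iter}

This section proves Lemma \ref{lem:iter}. Here the constants hidden in $\lesssim$ do not depend on $\delta$. We choose $C_0$ and $C_1$ first, and then $\delta$. Last, we choose $c_0\le1$ so that $c_0p/\ln n\le\nu$. All scores are then at most $\nu$, and $d\le n\nu$.

By construction, $V_tV_t^T\preceq2P$. So on every run of the algorithm,
\begin{equation}\label{eq:lev}
\max_v\|V_t^Te_v\|^2\le2\nu,\qquad \dim V_t\le2\tr P\le2n\nu .
\end{equation}
We state each result for rows. The statement for columns follows by transposition.

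\subsection{Accuracy of the Spectral Step}

\begin{lemma}\label{lem:spec}
Fix $Z$ and $X$, and suppose that all rows and columns of $G=Z-X$ have norm at most $s\sqrt{q'}$. Let $\cE'$ contain each pair independently with probability $q'\le n^{-1/2}$. With probability at least $1-n^{-10}$, the output of the spectral step is within $C(s/\delta+\delta\|G\|)$ of $Z$ in operator norm.
\end{lemma}

The proof is in the Appendix.

\subsection{Validity of the Reused Holdout}

For a query $(V,x)$ of row $u$, let $\Sigma$ be the covariance of the vector \eqref{eq:y} given $Z$, and define $\rad_m$ by \eqref{eq:rad}.

\begin{lemma}\label{lem:holdout}
Given $Z$, with probability at least $1-n^{-10}$, the following hold for every row.
\begin{enumerate}
\item Whenever a guess is checked, the holdout estimate satisfies $\|h-g\|\le\rad_L$.
\item The guesses with $\|\hat g-g\|>\rad_m$ use at most $5L$ units in total.
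\end{enumerate}
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:holdout}.} Fix a row $u$, and fix all the mask indicators except those in its holdout. The holdout affects the run only through the outcomes of the checks made by row $u$, and there are at most $50L$ of these. So the query at any check is a fixed function of the string of earlier outcomes. All queries therefore lie in a set of fewer than $2^{50L}$ pairs $(V,x)$, and this set does not depend on the holdout. By \eqref{eq:rad} and a union bound, item 1 fails with probability at most $2^{50L}e^{-100L}$.

For item 2, each guess uses units that are independent of everything seen before. Let the $i$th guess use $m^{(i)}$ units, and let $I_i$ indicate that it misses $g$ by more than $\rad_{m^{(i)}}$. By \eqref{eq:rad}, the conditional expectation of $\exp(50m^{(i)}I_i)$ given the past is at most $2$. There are at most $50L$ guesses. By Markov's inequality, $\sum_im^{(i)}I_i>5L$ has probability at most $2^{50L}e^{-250L}$. A union bound over the rows completes the proof. \Halmos

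\medskip
Call $\mathrm{Refine}(V,x,\rho,m)$ \emph{regular} if $\rad_m\le\rho$. Since $m\le L$, we have $\rad_L\le\rad_m$. On the event of Lemma \ref{lem:holdout}, a regular call thus accepts any guess within $\rad_m$ of $g$. So the guesses rejected in regular calls use at most $5L$ units. By \eqref{eq:budget}, one accepted guess per call uses at most $44L$ units in total. Hence
\begin{equation}\label{eq:reserve}
\text{the reserve of a row does not run out as long as all its calls are regular.}
\end{equation}
Any accepted guess, in a regular call or not, satisfies $\|\hat g-g\|\le2\rho+\rad_L$. The output of the call equals $VV^TZ_u+V(\hat g-g)$. Its distance from $F_u$ is therefore at most
\begin{equation}\label{eq:output}
\|(I-VV^T)F_u\|+\|V^TW_u\|+2\rho+\rad_L .
\end{equation}

\subsection{Effect of the Noise}

The bases $V_t$ depend on the noise. In the sparse regime they depend on too few of its entries for this to matter.

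\begin{lemma}\label{lem:noise}
There is an absolute constant $C_2$ such that, with probability at least $1-n^{-10}$, the following holds. We have $\|W\|\le C_2\sigma\sqrt n$. For every row $u$, every basis $V=V_t$ computed by the algorithm, every $x\in\R^n$ and every $1\le m\le L$,
\begin{equation}\label{eq:noise}
\|V^TW_u\|\le C_2\zeta(V),\qquad \rad_m\le C_2\big(\delta^2\|F_u-x\|+\zeta(V)\sqrt{L/m}\big).
\end{equation}
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:noise}.} We use standard sub-Gaussian bounds \cite{Vershynin}, each with failure probability at most $n^{-20}$. They give $\|W\|\lesssim\sigma\sqrt n$ and $\|W\|_{\max}\lesssim\sigma\sqrt L$.

Split $W_u=w+w'$, where $w$ is supported on the observed entries of the row and $w'$ on the others. Since $np\ge\ln n$, the row has $O(np)$ observed entries and $\|w\|^2\lesssim\sigma^2np$. Using $np^2\le1$ and \eqref{eq:lev},
\[
\|V^Tw\|\lesssim\sigma/\sqrt p,\qquad \|V^T\diag(w)^2V\|\le2\nu\|w\|^2\lesssim\sigma^2 .
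\]
Given the data and the masks, $V$ is fixed and the entries of $w'$ are independent and sub-Gaussian. So $\|V^Tw'\|\lesssim\sigma\sqrt{\dim V+L}$. Truncating these entries at $C\sigma\sqrt L$ and applying \eqref{eq:chernoff} gives
\[
\|V^T\diag(w')^2V\|\lesssim\sigma^2(1+\nu L^2)\lesssim\sigma^2 .
\]
Since $p\ge qL$, the first bound in \eqref{eq:noise} follows. For the second, note that
\[
\Sigma\preceq\frac2q\,V^T\diag(F_u-x)^2V+\frac2q\,V^T\diag(W_u)^2V .
\]
By \eqref{eq:lev}, the first matrix has trace at most $4\delta^4\|F_u-x\|^2$. The second has norm $O(\sigma^2/q)$ and trace $O(\sigma^2\dim V/q)$. Substitute in \eqref{eq:rad}, and take a union bound over $u$ and $t$. \Halmos

\subsection{Proof of Lemma \ref{lem:iter}}

The spectral masks of round $t$ are independent of $(Z,X_t)$. So with probability at least $1-n^{-5}$, the events of Lemmas \ref{lem:holdout} and \ref{lem:noise} hold for rows and columns, and the conclusion of Lemma \ref{lem:spec} holds in every round in which its hypothesis does. We argue deterministically on this event.

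We show by induction on $t$ that all calls before round $t$ are regular, and that
\begin{equation}\label{eq:inv}
\|X_t-F\|\le\tau_t,\qquad \|(X_t-F)_u\|\le\tau_t\sqrt\nu,\qquad \|(X_t-F)^v\|\le\tau_t\sqrt\nu\qquad\text{for all }u,v .
\end{equation}
For $t=0$ this follows from \eqref{eq:crude}, because $\tau_0\ge\delta^{-2}\max(\|F\|,\lambda)$. Suppose it holds at $t$. We will use $\sqrt{L/m_t}\le2^{T-t}$ and $2^{T-t}\bar\lambda=\delta^2\tau_t$.

\medskip
\noindent{\em Step (a).} The union of $m_t$ masks has density $q'\in[m_tq/2,\,p]$. We have $\tau_t\sqrt\nu=\delta^2\tau_t\sqrt q\lesssim\delta^2\tau_t\sqrt{q'}$, and
\[
\|W\|\lesssim\sigma\sqrt n\le\lambda\sqrt p\lesssim\lambda\sqrt{qL}\lesssim\delta^2\tau_t\sqrt{q'} .
\]
For a suitable $C_0$, all rows and columns of $Z-X_t$ thus have norm at most $s\sqrt{q'}$. Also $\|Z-X_t\|\lesssim\tau_t$. Lemma \ref{lem:spec} gives $\|S_t-Z\|\lesssim\delta\tau_t$. For a suitable $C_1$,
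\begin{equation}\label{eq:St}
\|S_t-F\|\le\Delta_t,\qquad\text{and clearly }\Delta_t\ge\lambda .
\end{equation}

\noindent{\em Step (b).} The matrix $K'$ is feasible, since its diagonal is at most $\nu$ and $\|S_t(I-K')\|\le\|N\|+\Delta_t\le2\Delta_t$. Hence $\dim V_t\le2d$. The solution satisfies $\|F(I-P)\|\le3\Delta_t$. On the orthogonal complement of $V_t$, the eigenvalues of $I-P$ exceed $1/2$. So $\|F(I-V_tV_t^T)\|\le6\Delta_t$. Writing $F_u=F^TKe_u+N_u$ and using \eqref{eq:basic},
\begin{equation}\label{eq:resid}
\|(I-V_tV_t^T)F_u\|\le7\Delta_t\sqrt{\ell_u}.
\end{equation}

\noindent{\em Steps (c) and (d).} Let $t<T$. By \eqref{eq:lev} and the definition of $\bar\lambda$,
\[
\zeta(V_t)\lesssim\sigma/\sqrt q+\sigma\sqrt{n\nu/p}\le\bar\lambda\sqrt\nu .
\]
Then \eqref{eq:noise} and \eqref{eq:inv} give $\rad_{m_t}\lesssim\delta^2\tau_t\sqrt\nu$. The tolerance is $\delta\tau_t\sqrt\nu$, so the call is regular if $\delta$ is small. By \eqref{eq:reserve}, it accepts a guess. Combining \eqref{eq:output}, \eqref{eq:noise} and \eqref{eq:resid},
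\[
\|(R_t-F)_u\|\lesssim\delta\tau_t\sqrt\nu .
\]
The same bound holds for the columns of $Q_t-F$. Together with \eqref{eq:St}, this shows that the objective in step (d) is $O(\delta\tau_t)$ at $F$, and hence also at $X_{t+1}$. For small $\delta$, the triangle inequality gives \eqref{eq:inv} with $\tau_{t+1}=\tau_t/2$. This completes the induction.

Steps (a) and (b) also apply at $t=T$. They give Property \ref{prop:op} and the bound on the dimensions.

\medskip
\noindent{\em Finishing.} Fix $u$. Write $\zeta=\zeta(V_T)$ and
\[
b=\|(I-V_TV_T^T)F_u\|,\qquad \epsilon_j=\|x^j-F_u\|,\qquad M_j=\max(\rho_j/\delta,\,4b),
\]
where $\rho_{J+1}=\rho_J/2$. Take $\delta$ small enough that $2C_2\delta\le1$ and $\delta\le1/24$. By \eqref{eq:noise}, the radius in call $j$ is at most $C_2(\delta^2\epsilon_j+\delta\rho_j)$. So call $j$ is regular whenever $\epsilon_j\le\rho_j/\delta$.

We claim that $\epsilon_j\le M_j$ as long as the earlier calls have accepted. For $j=0$ this is \eqref{eq:inv}, by the choice of $J$. If call $j$ accepts, then \eqref{eq:output}, \eqref{eq:noise} and $\zeta\le\delta\rho_j$ give
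\[
\epsilon_{j+1}\le b+2\rho_j+C_2\delta^2\epsilon_j+2C_2\zeta\le b+3\rho_j+\frac{\epsilon_j}{8}\le\frac{M_j}4+\frac{M_j}8+\frac{M_j}8\le M_{j+1}.
\]
This proves the claim. If all calls accept, then $\|R_u-F_u\|\le M_{J+1}\le\eta+4b$.

Suppose instead that the reserve runs out in call $j$, so that $R_u=x^j$. By \eqref{eq:reserve}, some call $j'\le j$ was not regular. Then $\rho_{j'}/\delta<\epsilon_{j'}\le M_{j'}$, which forces $M_{j'}=4b$. Hence $\|R_u-F_u\|\le M_j\le M_{j'}=4b$.

In both cases, \eqref{eq:resid} gives $\|R_u-F_u\|\le28\Delta\sqrt{\ell_u}+\eta$. The same argument applies to the columns, and Property \ref{prop:row} follows. \Halmos

\begin{thebibliography}{99}\small

\bibitem{AFWZ} E. Abbe, J. Fan, K. Wang, and Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. {\em Annals of Statistics}, 2020.

\bibitem{ADSS} A. Agarwal, M. Dahleh, D. Shah, and D. Shen. Causal matrix completion. In {\em COLT}, 2023.

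\bibitem{AM} A. Alaoui and M. Mahoney. Fast randomized kernel ridge regression with statistical guarantees. In {\em NeurIPS}, 2015.

\bibitem{SDID} D. Arkhangelsky, S. Athey, D. Hirshberg, G. Imbens, and S. Wager. Synthetic difference-in-differences. {\em American Economic Review}, 2021.

\bibitem{BBK} F. Benaych-Georges, C. Bordenave, and A. Knowles. Spectral radii of sparse random matrices. {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 2020.

\bibitem{BH} A. Blum and M. Hardt. The ladder: a reliable leaderboard for machine learning competitions. In {\em ICML}, 2015.

\bibitem{BCSY} C. Borgs, J. Chayes, D. Shah, and C. L. Yu. Iterative collaborative filtering for sparse matrix estimation. arXiv:1712.00710.

\bibitem{CLY} J.-F. Cai, X. Lu, and J. You. Near-optimal nonconvex matrix completion. arXiv:2609.17048.

\bibitem{CP} E. Cand\`es and Y. Plan. Matrix completion with noise. {\em Proceedings of the IEEE}, 2010.

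\bibitem{CR} E. Cand\`es and B. Recht. Exact matrix completion via convex optimization. {\em Foundations of Computational Mathematics}, 2009.

\bibitem{CT} E. Cand\`es and T. Tao. The power of convex relaxation: near-optimal matrix completion. {\em IEEE Transactions on Information Theory}, 2010.

\bibitem{Chatterjee} S. Chatterjee. Matrix estimation by universal singular value thresholding. {\em Annals of Statistics}, 2015.

\bibitem{CCFMY} Y. Chen, Y. Chi, J. Fan, C. Ma, and Y. Yan. Noisy matrix completion: understanding statistical guarantees for convex relaxation via nonconvex optimization. {\em SIAM Journal on Optimization}, 2020.

\bibitem{DC} L. Ding and Y. Chen. Leave-one-out approach for matrix completion: primal and dual analysis. {\em IEEE Transactions on Information Theory}, 2020.

\bibitem{Dwork} C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, and A. Roth. Generalization in adaptive data analysis and holdout reuse. In {\em NeurIPS}, 2015.

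\bibitem{FM} Z. Fan and A. Montanari. How well do local algorithms solve semidefinite programs? In {\em STOC}, 2017.

\bibitem{HW} M. Hardt and M. Wootters. Fast matrix completion without the condition number. In {\em COLT}, 2014.

\bibitem{Hariri} E. Hariri. Optimal matrix completion. arXiv:2611.40571.

\bibitem{Hopkins} S. Hopkins. Mean estimation with sub-Gaussian rates in polynomial time. {\em Annals of Statistics}, 2020.

\bibitem{JN} P. Jain and P. Netrapalli. Fast exact matrix completion with finite samples. In {\em COLT}, 2015.

\bibitem{KLMMS} M. Kapralov, Y. T. Lee, C. Musco, C. Musco, and A. Sidford. Single pass spectral sparsification in dynamic streams. In {\em FOCS}, 2014.

\bibitem{Kelner} J. Kelner, J. Li, A. Liu, A. Sidford, and K. Tian. Matrix completion in almost-verification time. arXiv:2308.03661.

\bibitem{KMO} R. Keshavan, A. Montanari, and S. Oh. Matrix completion from a few entries. {\em IEEE Transactions on Information Theory}, 2010.

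\bibitem{LSSY} Y. Li, D. Shah, D. Song, and C. L. Yu. Nearest neighbors for matrix estimation interpreted as blind regression for latent variable model. {\em IEEE Transactions on Information Theory}, 2020.

\bibitem{LM} G. Lugosi and S. Mendelson. Sub-Gaussian estimators of the mean of a random vector. {\em Annals of Statistics}, 2019.

\bibitem{Rogers} R. Rogers, A. Roth, A. Smith, N. Srebro, O. Thakkar, and B. Woodworth. Guaranteed validity for empirical approaches to adaptive data analysis. In {\em AISTATS}, 2020.

\bibitem{TV} B. Tran and V. Vu. Fast exact recovery of noisy matrix from few entries: the infinity norm approach. arXiv:2501.19224.

\bibitem{Tropp} J. Tropp. User-friendly tail bounds for sums of random matrices. {\em Foundations of Computational Mathematics}, 2012.

\bibitem{Vershynin} R. Vershynin. {\em High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{Xu} J. Xu. Rates of convergence of spectral methods for graphon estimation. In {\em ICML}, 2018.

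\bibitem{Yan} H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu, and B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.

\end{thebibliography}

\appendix
\section{Proof of Extra Lemmas}

The next lemma is a variant of results in \cite{BBK,FM}. We include a proof of the form that we need.

\begin{lemma}\label{lem:nb}
Let $H$ be a symmetric $2n\times2n$ matrix with zero diagonal and independent centered entries above the diagonal. Suppose that $|H_{ab}|\le1$, $\E H_{ab}^2\le n^{-1/2}$ and $\sum_b\E H_{ab}^2\le1$ for all $a,b$. There is an absolute constant $t_0\in(0,1/2]$ such that, with probability at least $1-n^{-20}$,
\[
H\preceq t^{-1}I+2t\diag\big(\|H_a\|^2\big)\qquad\text{for all }t\in(0,t_0].
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:nb}.} Let $\mathcal B$ act on vectors indexed by ordered pairs of distinct indices, by $(\mathcal Bx)_{ab}=\sum_{c\ne a,b}H_{bc}x_{bc}$. We first bound its spectral radius $\varrho$, using $\varrho^{2L}\le\|\mathcal B^L\|_{\mathrm F}^2$.

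Expand the right side. Apart from one initial index, which has at most $2n$ values, each term is a pair of nonbacktracking walks of length $L$ with a common start and a common end. The expectation of the term vanishes if some edge is traversed only once. Otherwise its absolute value is at most $\prod_e\E H_e^2$, where $e$ ranges over the distinct edges traversed.

These edges form a connected graph. Let $g$ be its number of edges minus its number of vertices plus one. All vertices except possibly the two endpoints have degree at least $2$, and $\sum(\deg-2)=2g-2$. So every degree is at most $2g+2$.

We count pairs of walks up to relabeling of the vertices. Each of the $2L$ steps is of one of three types. It may go to a new vertex, in one way. It may follow an edge already used, in at most $2g+2$ ways. Or it may follow a new edge to an old vertex, in at most $2L+1$ ways, and exactly $g$ steps are of this type. So there are at most $9^L(2g+2)^{2L}(2L+1)^g$ shapes with a given $g$.

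For each shape, the sum of $\prod_e\E H_e^2$ over labelings is at most $2n\cdot n^{-g/2}$. To see this, bound the $g$ edges outside a spanning tree by $n^{-1/2}$ each, and sum out the tree one leaf at a time. Since $2g+2\le20e^{(g+1)/10}$, for large $n$ we obtain
\[
\E\varrho^{2L}\le4n^2C^L\sum_{g\ge0}\big((2L+1)e^{L/5}n^{-1/2}\big)^g\le8n^2C^L .
\]
By Markov's inequality, $\varrho<1/t_0$ with probability at least $1-n^{-20}$, for an absolute constant $t_0\le1/2$.

On this event, for $0\le t\le t_0$, define
\[
A_{ab}=\frac{tH_{ab}}{1-t^2H_{ab}^2},\qquad \mathcal L(t)=I+\diag\Big(\sum_btH_{ab}A_{ab}\Big)-A .
\]
Suppose that $t>0$ and $\mathcal L(t)y=0$. Put $x_{ab}=(y_b-tH_{ab}y_a)/(1-t^2H_{ab}^2)$. Then $t\sum_{c\ne b}H_{bc}x_{bc}=y_b$, and hence
\[
t(\mathcal Bx)_{ab}=y_b-tH_{ab}x_{ba}=x_{ab}.
\]
Since $\varrho<1/t$, this forces $x=0$ and then $y=0$. So $\mathcal L(t)$ is nonsingular on $[0,t_0]$. As $\mathcal L(0)=I$, it is positive definite there.

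Finally, $tH_{ab}A_{ab}\le\frac43t^2H_{ab}^2$ and $|A_{ab}-tH_{ab}|\le\frac23t^2H_{ab}^2$. A symmetric matrix is dominated by the diagonal matrix of its absolute row sums. Applying this to $tH-A$ gives $tH\preceq I+2t^2\diag(\|H_a\|^2)$. \Halmos

\paragraph{Proof of Lemma \ref{lem:spec}.} Let $\Pi$ and $\Pi'$ be the coordinate projections onto the rows and columns that are kept. The output minus $Z$ equals
\[
\Pi(Y-\bar G)\Pi'+\Pi(\bar G-G)\Pi'-(G-\Pi G\Pi').
\]
We bound the three terms.

For the first, let $H$ be the symmetric matrix whose off-diagonal blocks are $(Y-\bar G)/s$ and its transpose. Since $|\bar G(u,v)|\le sq'$, its entries are at most $1$ in absolute value and have variance at most $q'\le n^{-1/2}$. The variances in each row sum to at most $1$. So Lemma \ref{lem:nb} applies. Every kept index $a$ has $\|H_a\|\le1/\delta+\sqrt{q'}\le2/\delta$. Restricting the conclusion of that lemma to the kept indices, with $t=t_0\delta$, gives $\|\Pi(Y-\bar G)\Pi'\|\lesssim s/\delta$.

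For the second, $|G(u,v)-\bar G(u,v)|\le G(u,v)^2/(sq')$. So all absolute row and column sums of $G-\bar G$ are at most $s$, and $\|G-\bar G\|\le s$.

The third has norm at most $\|(I-\Pi)G\|+\|G(I-\Pi')\|$. Since $\E\|Y_u\|^2\le s^2$, each row is removed with probability at most $\delta^2$, independently of the other rows. Apply \eqref{eq:chernoff} to the sum of $G_uG_u^T$ over the removed rows. With probability at least $1-n^{-20}$,
\[
\|(I-\Pi)G\|^2\le2\delta^2\|G\|^2+Cs^2q'\ln n\lesssim\delta^2\|G\|^2+s^2 .
\]
The columns are handled in the same way. Adding the three bounds proves the lemma. \Halmos

\end{document}
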